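\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Br}{\mathrm{Br}_3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bif}{\mathrm{bif}}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs of two limit theorems for random positive 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield and Tiozzo proved a central limit theorem for the signature of a
random positive 3-braid, and deduced that at least 69\% of the roots of its
Alexander polynomial lie on the unit circle. They also proved that the roots
equidistribute on part of the plane. We give short proofs of both theorems.
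The first follows from a one-line eigenvector computation, which also gives
the variance. The second follows from an estimate for a $5\times5$
determinant, which works on the whole plane and so establishes the
equidistribution they conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Dehornoy's computer pictures \cite{De}, the roots of the Alexander
polynomial of a long positive braid line up along curves. Dunfield and Tiozzo
\cite{DT} studied this for random braids on three strands. Here we reprove
their two main limit theorems, using much less machinery.

Let $\mu$ be a finitely supported probability measure on the positive braids
in $\Br$. We assume it is \emph{generating}, which amounts to saying that it
charges both $\sigma_1$ and $\sigma_2$. Let $w_n=g_1\cdots g_n$, where the
$g_i$ are independent with law $\mu$. We write $\widehat w$ for the closure of
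a braid $w$, and $\#w$ for its exponent sum. Roots are always counted with
multiplicity. The remaining notation is recalled in Section~\ref{sec:back}.

\subsection{Roots on the unit circle}

The first theorem is the central limit theorem of \cite{DT}, with the variance
now determined.

\begin{theorem}\label{thm:clt}
Let $\mu$ be uniform on $\{\sigma_1,\sigma_2\}$, and put
\[
  \ell_0=\frac{5-\sqrt5}{4},\qquad \nu_0^2=\frac{3\sqrt5-5}{40}.
\]
Then $|\sigma_{\widehat w_n}(-1)|/n\to\ell_0$ almost surely, and
$\big(|\sigma_{\widehat w_n}(-1)|-\ell_0n\big)/(\nu_0\sqrt n)$ converges in
law to a standard Gaussian.
\end{theorem}

Let $\cA_R=\{e^{i\theta}:|\theta|<2\pi/3\}$, and let $\overline{\cA}_L$ be the
complementary closed arc. For $A\subset\C$, let $N_n(A)$ be the number of roots
of $\Delta_{\widehat w_n}$ in $A$. As in \cite{DT}, one deduces:

\begin{corollary}\label{cor:circle}
For the same $\mu$, almost surely
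\begin{gather*}
  \liminf\frac{N_n(S^1)}n\ge\frac{5-\sqrt5}4,\qquad
  \liminf\frac{N_n(\cA_R)}n\ge\frac23,\\
  \liminf\frac{N_n(\overline{\cA}_L)}n\ge\frac{7-3\sqrt5}{12}.
\end{gather*}
Moreover $\liminf N_n(A)/n\ge(\theta_2-\theta_1)/2\pi$ for every arc
$A=\{e^{i\theta}:\theta_1<\theta<\theta_2\}$ with
$0\le\theta_1<\theta_2\le2\pi/3$.
\end{corollary}

The proof in \cite{DT} expresses the signature through the Rademacher function
and applies the central limit theorem for quasimorphisms \cite{BH}. It then
finds $\ell_0$ by a separate study of the hitting measure on the boundary of
$\mathrm{PSL}_2\Z$. We instead write down the moment generating function of the
signature, up to a bounded factor. The drift, the variance and both limit laws
are read off from that formula.

The closest earlier computation is that of Mairesse and Math\'eus \cite{MM}.
They analyzed the Garside normal form along random walks on $\Br$, and found
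that for walks treating $\sigma_1$ and $\sigma_2$ alike, the lengths of the
factors in the limiting word are independent. A limiting case of their
Proposition~4.5 gives the number $(\sqrt5-1)/4=1-\ell_0$, and their appendix
contains a central limit theorem for walks that can reach the whole group. The
case $r=0$ of our measure $\beta$ in Lemma~\ref{lem:eigen} is essentially
theirs. What we add is that the independence survives exponential tilting.

\subsection{Lyapunov exponents and bifurcation measures}

Now let $\mu$ be any measure as above, with mean length $m=\E\,\#g_1$. By the
theorem of Furstenberg and Kesten \cite{FK}, for each $t\ne0$ the Burau
matrices satisfy
\begin{equation}\label{eq:FK}
  \tfrac1n\log\|B_t(w_n)\|\ \longrightarrow\
  \lambda(t):=\lim_{n\to\infty}\tfrac1n\E\log\|B_t(w_n)\|
  \qquad\text{almost surely.}
\end{equation}
Following \cite{DT}, define
\[
  \chi(t)=\max\{\lambda(t),\,m\log^+|t|\},\qquad
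  \nu_\bif=\frac1{2\pi m}\nabla^2\chi,
\]
where $\nabla^2$ is the distributional Laplacian. (The formulas in \cite{DT}
are written for $m=1$, since the computations there take $\#w_n=n$. In general
the factors of $m$ are needed to get a probability measure.) Let $\nu_w$ be the
uniform probability measure on the roots of $\Delta_{\widehat w}$.

\begin{theorem}\label{thm:equi}
The distribution $\nu_\bif$ is a probability measure supported in
$\{1/3\le|t|\le3\}$, and almost surely $\nu_{w_n}\to\nu_\bif$ weakly on $\C$.
\end{theorem}

In \cite{DT} this convergence is proved on an open set that avoids the locus
$\lambda=m\log^+|t|$ away from $\overline{\cA}_R$. It is proved on all of $\C$
under the unverified hypothesis that $\{\lambda=0\}$ has zero area in the unit
disc. Theorem~\ref{thm:equi} contains both statements, and proves the existence
of the limit in their Conjecture~1.1.

Their argument uses a classification of the semigroups generated by the
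$B_t(\sigma_i)$, Guivarc'h's law of large numbers for traces \cite{Gu},
continuity of Lyapunov exponents \cite{BV}, and a convergence lemma from
\cite{DD}. We need only \eqref{eq:FK}. The idea is that if cancellation in
$\det(B_t(w_n)-I)$ were likely, it would occur for five independent choices of
the last $\sqrt n$ steps, and this would make a nonzero integer polynomial too
small at $t$.

Several ingredients are known. Passing from pointwise limits to
equidistribution is the method of Deroin and Dujardin \cite{DD}, who also use
arithmetic to control sublevel sets. Lemma~\ref{lem:escape} is a very special
case of non-concentration on subvarieties \cite{Ao,HS1,BB}. We prove it
directly, by a spectral gap and induction on dimension in the spirit of
\cite{BB}. Determinants of independent samples are used for a similar purpose
by He and de Saxc\'e \cite{HS2}.

\subsection{Further open questions}

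We do not determine the support of $\nu_\bif$, nor whether the bounds in
Corollary~\ref{cor:circle} are sharp. Precise conjectures on both points are in
\cite{DT}. We also do not revisit that paper's deterministic results on
individual braids, such as its sharp root-free disc.

\section{Background}\label{sec:back}

\subsection{Alexander polynomials of positive braids}

The reduced Burau representation is given by
\[
  B_t(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad
  B_t(\sigma_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix}.
\]
Burau's formula \cite[Theorem~3.11]{Bi} says that, with $\Delta_{\widehat w}$
suitably normalized,
\begin{equation}\label{eq:burau}
  p_w(t):=\det(B_t(w)-I)=1+(-t)^{\#w}-\tr B_t(w)
  =(1+t+t^2)\Delta_{\widehat w}(t).
\end{equation}
The degree in the next lemma goes back to Burau, and the norm argument is a
crude form of one in \cite{DT}.

\begin{lemma}\label{lem:annulus}
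If $w$ is a positive word containing both generators, then $\pm p_w$ is monic
of degree $\#w$, with all roots in $\{1/3\le|t|\le3\}$.
\end{lemma}

\begin{proof}
Permute $w$ cyclically so that it begins with $\sigma_1\sigma_2$. The matrix
$B_t(\sigma_1\sigma_2)=
\left(\begin{smallmatrix}0&-t\\t&-t\end{smallmatrix}\right)$
has degree one, so $\tr B_t(w)$ has degree less than $\#w$. Give $\C^2$ the
norm $\max\{|x|,2|y|\}$. For $|t|<1/3$, each $B_t(\sigma_i)$ has norm at most
$1$ and $B_t(\sigma_1\sigma_2)$ has norm at most $3|t|<1$, so $p_w(t)\neq0$.
Finally, the nonzero roots of an Alexander polynomial are invariant under
$t\mapsto1/t$.
\end{proof}

\subsection{Signature function}

Let $V$ be a Seifert matrix of an oriented link $L$. For $|\omega|=1$, the
signature of the Hermitian matrix $(1-\omega)V+(1-\bar\omega)V^T$ is denoted
$\sigma_L(\omega)$. Our convention makes it negative for the positive trefoil
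at $\omega=-1$. We use four deterministic facts.

\begin{itemize}
\item[(S1)] If $\Delta_L\ne0$, then $\sigma_L$ is locally constant on
  $S^1\setminus\{1\}$ away from the roots of $\Delta_L$. At a root
  $\omega\neq1$ of multiplicity $d$, it differs from each one-sided limit by at
  most $d$. (The nullity of a matrix is at most the order of vanishing of its
  determinant.)
\item[(S2)] The number $\sigma_L(-1)$ is additive under split union, and
  changes by at most $1$ under an oriented band move \cite{Mu1}.
\item[(S3)] The torus knot $T(3,6j+1)$ has $\sigma(-1)=-8j$ for $j\ge0$
  \cite{GLM}.
\item[(S4)] If $w\in\Br$, $0<\theta<2\pi/3$ and
  $\Delta_{\widehat w}(e^{i\theta})\ne0$, then
  $|\sigma_{\widehat w}(e^{i\theta})+\frac\theta\pi\#w|\le2$. This is
  \cite[Corollary~4.4]{GG} at roots of unity, and follows in general by (S1).
\end{itemize}
Facts (S1) and (S4) are needed only for Corollary~\ref{cor:circle}, where
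\cite{DT} uses them too.

Put $s(w)=-\sigma_{\widehat w}(-1)$ and $\Omega=\sigma_1\sigma_2\sigma_1$. Call
a word in the letters $a=\sigma_1$ and $b=\sigma_2^{-1}$ \emph{alternating}. In
this section and the next, $O(1)$ is bounded by a universal constant. Part (1)
below is well known (see \cite{GG}), and part (2) is a coarse form of the
signature formula of Murasugi and Erle \cite{Mu2,Er}.

\begin{lemma}\label{lem:sig}
\textup{(1)} For all $v,w\in\Br$, we have $|s(vw)-s(v)-s(w)|\le3$.

\textup{(2)} If $u$ is alternating and $k\ge0$, then
$s(u\Omega^k)=\#u+2k+O(1)$.
\end{lemma}

\begin{proof}
Three band moves turn $\widehat{vw}$ into the split union of $\widehat v$ and
$\widehat w$, so (1) follows from (S2). By (1), we may treat $u$ and $\Omega^k$
separately, and may multiply each by a word of bounded length. Since
$\Omega^4=(\sigma_1\sigma_2)^6$, fact (S3) gives $s(\Omega^k)=2k+O(1)$.

Let $u$ have $p\geq1$ letters $a$ and $q\geq1$ letters $b$. Its standard
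Seifert surface has first Betti number $p+q-2$, and contains the standard
surfaces of $T(2,p)$ and $T(2,-q)$. On these, $V+V^T$ is negative definite of
rank $p-1$ and positive definite of rank $q-1$, respectively. Hence
$s(u)=p-q=\#u$.
\end{proof}

\section{Behavior on the unit circle}\label{sec:circle}

In this section $\mu$ is uniform on $\{\sigma_1,\sigma_2\}$. For real $r$,
define $z=z(r)>1$ and $\Lambda(r)$ by
\begin{equation}\label{eq:z}
  z(z-1)=e^r,\qquad \Lambda(r)=\tfrac12\big(1+z-z^{-1}\big).
\end{equation}
Theorem~\ref{thm:clt} will follow from:

\begin{proposition}\label{prop:mgf}
There is a constant $C$ such that, for all $n$ and $r$,
\[
  \big|\log\E\,e^{r(n-s(w_n))}-n\log\Lambda(r)\big|\le C|r|.
\]
\end{proposition}

\subsection{A walk on alternating words}

The braid relation gives $\Omega\sigma_i=\sigma_{3-i}\Omega$ and, for any word
$u$,
\begin{equation}\label{eq:rules}
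  u\cdot\sigma_1=ua,\qquad ua\cdot\sigma_2=ub\,\Omega,\qquad
  ub\cdot\sigma_2=u.
\end{equation}
These rules multiply a braid of the form (alternating word)$\cdot\Omega^k$ by a
generator. So as never to run out of letters, we start from a left-infinite
alternating word $\xi_0$, independent of the $g_i$, and $k_0=0$. Put
$g_n'=\Omega^{k_{n-1}}g_n\Omega^{-k_{n-1}}$ and
\[
  (\xi_n,k_n)=\begin{cases}
    (\xi_{n-1}a,\ k_{n-1})&\text{if $g_n'=\sigma_1$,}\\
    (\eta b,\ k_{n-1}+1)&\text{if $g_n'=\sigma_2$ and $\xi_{n-1}=\eta a$,}\\
    (\eta,\ k_{n-1})&\text{if $g_n'=\sigma_2$ and $\xi_{n-1}=\eta b$.}
  \end{cases}
\]
Given the past, $g_n'$ is uniform on $\{\sigma_1,\sigma_2\}$, so $(\xi_n)$ is a
Markov chain.

\begin{lemma}\label{lem:count}
Whatever $\xi_0$ is, $k_n=n-s(w_n)+O(1)$.
\end{lemma}

\begin{proof}
Each step deletes at most one letter, so the first $n$ steps can be carried out
on the word $u$ formed by the last $n$ letters of $\xi_0$. By \eqref{eq:rules}
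they give $uw_n=u'\Omega^{k_n}$ with $u'$ alternating. Taking exponent sums,
$\#u+n=\#u'+3k_n$. So Lemma~\ref{lem:sig} gives
\[
  s(w_n)=s(uw_n)-s(u)+O(1)=\#u'+2k_n-\#u+O(1)=n-k_n+O(1).\qedhere
\]
\end{proof}

We are therefore free to choose the law of $\xi_0$ to suit $r$.

\begin{lemma}\label{lem:eigen}
Suppose the letters of $\xi_0$ are independent, each equal to $a$ with
probability $1/z(r)$. Then $\E\,e^{rk_n}=\Lambda(r)^n$.
\end{lemma}

\begin{proof}
Let $\beta$ be the law of $\xi_0$, and let $\beta_a$ and $\beta_b$ be the laws
of $\xi_0a$ and $\xi_0b$. Thus $z\beta=\beta_a+(z-1)\beta_b$. Let $Q$ be the
operator on measures that performs one step of the chain, giving the second
rule the weight $e^r=z(z-1)$. The three rules contribute, in order,
\[
  Q\beta=\tfrac12\beta_a+\tfrac12(z-1)\beta_b+\tfrac12(1-z^{-1})\beta
        =\tfrac12(z+1-z^{-1})\beta=\Lambda(r)\beta.
\]
By the Markov property, $\E\,e^{rk_n}$ is the total mass of $Q^n\beta$.
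\end{proof}

Proposition~\ref{prop:mgf} is immediate from these two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Differentiating \eqref{eq:z} at $r=0$ gives $z=\frac{1+\sqrt5}2$,
$z'=\frac1{\sqrt5}$ and $z''=\frac3{5\sqrt5}$. Hence $\Lambda(0)=1$,
$\Lambda'(0)=\frac{\sqrt5-1}4$ and $\Lambda''(0)=\frac{5-\sqrt5}{20}$, so that
\[
  \log\Lambda(r)=(1-\ell_0)r+\tfrac12\nu_0^2r^2+O(|r|^3)\qquad(|r|\le1).
\]
Put $X_n=\ell_0n-s(w_n)$. For $|r|\le1$, Proposition~\ref{prop:mgf} becomes
\[
  \log\E\,e^{rX_n}=\tfrac12n\nu_0^2r^2+O(n|r|^3+|r|).
\]
Taking $r$ small and fixed, of either sign, Markov's inequality shows that
$\Prob(|X_n|\ge\epsilon n)$ decays exponentially for each $\epsilon>0$. So
$s(w_n)/n\to\ell_0$ almost surely, and in particular
$s(w_n)=|\sigma_{\widehat w_n}(-1)|$ for all large $n$. Taking $r=x/\sqrt n$
shows that $\E\,e^{xX_n/\sqrt n}\to e^{\nu_0^2x^2/2}$ for every real $x$.
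Convergence of moment generating functions implies convergence in law.
\end{proof}

\subsection{Counting roots}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
Almost surely $w_n$ eventually contains both generators, and then
$\Delta_{\widehat w_n}\ne0$. Write $\sigma=\sigma_{\widehat w_n}$. By (S1),
crossing a root of multiplicity $d$ changes $\sigma$ by at most $2d$. Applying
(S4) just inside the two ends of $A$ therefore gives
$N_n(A)\ge\frac{\theta_2-\theta_1}{2\pi}n-2$. Since the roots are invariant
under complex conjugation, $N_n(\cA_R)\ge\frac23n-4$.

Now travel from $e^{i\theta}$ to $-1$, where $\theta<2\pi/3$ is so close to
$2\pi/3$ that every root we meet lies in $\overline{\cA}_L$. A root other than
$-1$ changes $\sigma$ by at most $2d$, and has a distinct conjugate in
$\overline{\cA}_L$. A root at $-1$ changes $\sigma$ by at most $d$. Hence
\[
  N_n(\overline{\cA}_L)\ge|\sigma(-1)-\sigma(e^{i\theta})|
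  \ge|\sigma(-1)|-\tfrac23n-2.
\]
Adding the two counts gives $N_n(S^1)\ge|\sigma(-1)|-6$. Now apply
Theorem~\ref{thm:clt}, noting that $\ell_0-\frac23=\frac{7-3\sqrt5}{12}$.
\end{proof}

\section{The Lyapunov exponent and equidistribution}\label{sec:equi}

We return to a general $\mu$. This section is independent of
Section~\ref{sec:circle}, and its goal is:

\begin{proposition}\label{prop:pointwise}
For Lebesgue-almost every $t\in\C$, we have
$\frac1n\log|p_{w_n}(t)|\to\chi(t)$ almost surely.
\end{proposition}

The upper bound is clear from \eqref{eq:FK} and \eqref{eq:burau}. The task is
to exclude cancellation between $1+(-t)^{\#w_n}$ and the trace.

\subsection{Escape from hyperplanes}

Here we work only at $t=-1$. Let $\gamma_k=B_{-1}(w_k)\in\mathrm{SL}_2\Z$,
acting on the Riemann sphere $\widehat\C$. The next proof is the averaging
trick of Powers \cite{Po}.

\begin{lemma}\label{lem:atoms}
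The numbers $\rho_k=\sup_{x,y\in\widehat\C}\Prob(\gamma_kx=y)$ decay
exponentially.
\end{lemma}

\begin{proof}
Let $U_g$ be the unitary operator by which a braid $g$ permutes the standard
basis of $\ell^2(\widehat\C)$, and let $T=\sum\mu(g)U_g$. Then
$\rho_k\le\|T^k\|$, so it suffices to show $\|T^{18}\|<1$.

The braids $\sigma_1$ and $\Omega$ act by $x\mapsto x+1$ and $x\mapsto-1/x$.
For $1\le j\le5$, let $h_j=\sigma_1^{3j}\Omega\sigma_1^{15-3j}$. It maps the
complement of the closed unit disc $D_j$ about $3j-15$ into the unit disc about
$3j$. Split $f\in\ell^2(\widehat\C)$ as $f_j+f_j'$, where $f_j$ is its
restriction to $D_j$. The $f_j$ have disjoint supports, and so do the
$U_{h_j}f_j'$. Hence
\[
  \Big\|\sum_jU_{h_j}f\Big\|
  \le\sum_j\|f_j\|+\Big(\sum_j\|f_j'\|^2\Big)^{1/2}\le2\sqrt5\,\|f\|.
\]
The $h_j$ are distinct positive braids of length $18$, so each has
$\mu^{*18}$-mass at least some $\eta>0$. Thus
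$\|T^{18}\|\le1-5\eta+2\sqrt5\,\eta<1$.
\end{proof}

Let $q_d(k)$ be the supremum of $\Prob(\gamma_k\in A)$ over affine subspaces
$A\subset M_2(\C)$ of dimension at most $d$, with $q_{-1}=0$. Conditioning on
the first step shows that $q_d(k)$ is nonincreasing in $k$.

\begin{lemma}\label{lem:escape}
The numbers $q_3(k)$ decay exponentially.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:atoms} and induction on $d$, it is enough to show that
\begin{equation}\label{eq:induct}
  q_d(2k)^2\le\rho_k+q_{d-1}(k)\qquad(0\le d\le3).
\end{equation}
Let $A$ have dimension at most $d$. We may assume it contains an invertible
matrix $g$. We claim that $H=\{h\in\mathrm{SL}_2\Z:hA=A\}$ fixes a point
$x_A\in\widehat\C$. The linear span $J$ of $\{h-I:h\in H\}$ is stable under
left and right multiplication by $H$. It is a proper subspace, since
$g+Jg\subset A$. If $H$ had no common eigenvector, it would span $M_2(\C)$ by
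Burnside's theorem. Then $J$ would be a proper two-sided ideal, so $J=0$ and
$H=\{I\}$, which is absurd. This proves the claim.

Let $X,X',Y$ be independent copies of $\gamma_k$. Conditioning on $Y$ and using
Cauchy--Schwarz,
\[
  \Prob(XY\in A)^2\le\Prob\big(Y\in X^{-1}A\cap X'^{-1}A\big).
\]
If $X^{-1}A=X'^{-1}A$, then $X'X^{-1}\in H$, so $X'$ sends $X^{-1}x_A$ to
$x_A$. This has probability at most $\rho_k$. Otherwise the intersection is
empty or has dimension less than $d$, and $Y$ lies in it with probability at
most $q_{d-1}(k)$. This gives \eqref{eq:induct}.
\end{proof}

\subsection{Small values}

From now on $k=\lfloor\sqrt n\rfloor$, and $D$ is the largest length of a braid
in the support of $\mu$.

\begin{lemma}\label{lem:small}
For almost every $t\in\C$, the following holds for all large $n$. For every
$\alpha\in\C$ and $M\in M_2(\C)$, the event
\begin{equation}\label{eq:bad}
  \big|\alpha-\tr\big(MB_t(w_k)\big)\big|<e^{-n^{2/3}}\max\{|\alpha|,\|M\|\}
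\end{equation}
has probability at most $n^{-3}$.
\end{lemma}

\begin{proof}
Fix $R$ and consider $|t|\le R$. Constants $C$ depend only on $R$ and $\mu$.
Let $v_1,\dots,v_5$ be independent copies of $w_k$. Let $W(t)$ be the
$5\times5$ matrix whose $i$th row consists of $1$ and the four entries of
$B_t(v_i)$. Then $\delta=\det W$ is a polynomial with integer coefficients and
degree at most $4Dk$, and the adjugate of $W(t)$ has norm at most $e^{Ck}$.

Suppose all five $v_i$ satisfy \eqref{eq:bad}. Then $\alpha$ and the entries of
$-M^T$ form a nonzero vector $x$ with $\|W(t)x\|\le Ce^{-n^{2/3}}\|x\|$.
Multiplying by the adjugate and enlarging $C$, we get
$|\delta(t)|\le\epsilon_n:=e^{Ck-n^{2/3}}$. So the fifth power of the
probability of \eqref{eq:bad} is at most
\[
  P_n(t):=\Prob\big(|\delta(t)|\le\epsilon_n\big),
\]
which does not involve $\alpha$ or $M$.

If $\delta$ is the zero polynomial, then some $B_{-1}(v_i)$ lies in the affine
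span of its predecessors. This has probability at most $4q_3(k)$. Otherwise the
leading coefficient of $\delta$ has modulus at least $1$. Once $\epsilon_n<1$,
the set $\{|\delta|\le\epsilon_n\}$ is then covered by the discs about the
roots of $\delta$ of radius $\epsilon_n^{1/(4Dk)}\le Ce^{-n^{1/6}/(4D)}$.
Integrating with respect to area,
\[
  \int_{|t|\le R}P_n(t)\le Cq_3(k)+Ck\,e^{-n^{1/6}/(2D)}.
\]
By Lemma~\ref{lem:escape}, this decays faster than every power of $n$. Hence
$\sum n^{15}P_n(t)<\infty$ for almost every $t$, and for such $t$ we have
$P_n(t)\le n^{-15}$ when $n$ is large.
\end{proof}

\subsection{Equidistribution}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Take $t$ as in Lemma~\ref{lem:small}, with $|t|\ne0,1$. Write $w_n=w_{n-k}v$,
so that $v$ is independent of $w_{n-k}$ and has the law of $w_k$. By
\eqref{eq:burau},
\[
  p_{w_n}(t)=\alpha_n-\tr\big(M_nB_t(v)\big),\qquad
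  \alpha_n=1+(-t)^{\#w_n},\quad M_n=B_t(w_{n-k}).
\]
Given $w_{n-k}$, the matrix $M_n$ is fixed and $\alpha_n$ takes at most $Dk+1$
values. So for large $n$, the first inequality in
\[
  e^{-n^{2/3}}\max\{|\alpha_n|,\|M_n\|\}\ \le\ |p_{w_n}(t)|\ \le\
  |\alpha_n|+2\|B_t(w_n)\|
\]
fails with probability at most $(Dk+1)n^{-3}$, while the second always holds.
By Borel--Cantelli, almost surely both hold for all large $n$. Almost surely
$\#w_n/n\to m$, and so $\frac1n\log|\alpha_n|\to m\log^+|t|$. By \eqref{eq:FK},
both $\frac1n\log\|M_n\|$ and $\frac1n\log\|B_t(w_n)\|$ tend to $\lambda(t)$.
The two bounds thus have the same exponential rate, namely $\chi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Put $f_n=\frac1{\#w_n}\log|p_{w_n}|$. By Proposition~\ref{prop:pointwise} and
Fubini's theorem, almost surely $f_n\to\chi/m$ almost everywhere. By
Lemma~\ref{lem:annulus}, for large $n$ the function $f_n$ is an average of
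functions $\log|t-x|$ with $|x|\le3$. So the $f_n$ are bounded in $L^2$ on each
disc. They are therefore uniformly integrable there, and $f_n\to\chi/m$ in
$L^1_{\mathrm{loc}}(\C)$.

It follows that $\frac1{2\pi}\nabla^2f_n\to\nu_\bif$ as distributions. The left
side is the uniform probability measure on the roots of $p_{w_n}$. These roots
lie in the compact set $\{1/3\le|t|\le3\}$, so $\nu_\bif$ is a probability
measure on that set and the convergence is weak. By \eqref{eq:burau}, all but
two of them are the roots of $\Delta_{\widehat w_n}$. Hence
$\nu_{w_n}\to\nu_\bif$.
\end{proof}

\end{document}
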